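\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{problem}{Problem}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\ii}{\mathrm{i}}
\begin{document}
\title[Deciding linear inequalities for ranks and cranks]{Decidability of linear inequalities for the rank, the crank and the spt-crank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many theorems on partition statistics assert that a linear combination of rank, crank or spt-crank counts is nonnegative for all $m$ and $n$. Such theorems have been proved one at a time. In this paper we show that a single algorithm decides every linear inequality among shifts of $N(m,n)$, $M(m,n)$ and $N_S(m,n)$, and lists the exceptions when they are finite in number. The main step is an effective sign dichotomy for a much larger class of $q$-series, which includes the spt-crank-type functions $M_{C1}(m,n)$ and $M_{C5}(m,n)$ treated by He and Liu. Degenerate main terms are handled by the Gelfond--Schneider theorem and by an $\ell$-adic argument.
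\end{abstract}
\maketitle

\section{Introduction}

Write $p(n)$ for the number of partitions of $n$, so that
\[
\sum_{n\ge0}p(n)q^n=\frac1{(q;q)_\infty},\qquad (q;q)_\infty:=\prod_{k\ge1}(1-q^k).
\]
Ramanujan found that $p(5n+4)$, $p(7n+5)$ and $p(11n+6)$ are divisible by $5$, $7$ and $11$ respectively. Dyson's rank \cite{D} accounts for the first two congruences \cite{AS}, and the crank of Andrews and Garvan \cite{AG} accounts for all three. The spt-crank of Andrews, Garvan and Liang \cite{AGL} plays the same role modulo $5$ and $7$ for the smallest parts function.

Let $N(m,n)$, $M(m,n)$ and $N_S(m,n)$ be the counting functions of these statistics.\footnote{For $n\le1$ we use the values given by \eqref{gM}--\eqref{gS}. All counting functions vanish for $n<0$.} They are even in $m$. Put $M_\ge(m,n):=\sum_{k\ge m}M(k,n)$ and $N_\ge(m,n):=\sum_{k\ge m}N(k,n)$. For $m\ge0$ we have \cite{G,ADR}
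\begin{align}
\sum_nM_\ge(m,n)q^n&=\frac1{(q;q)_\infty}\sum_{j\ge1}(-1)^{j-1}q^{j(j-1)/2+mj},\label{gM}\\
\sum_nN_\ge(m,n)q^n&=\frac1{(q;q)_\infty}\sum_{j\ge1}(-1)^{j-1}q^{j(3j-1)/2+mj},\label{gN}\\
\sum_nN_S(m,n)q^n&=\frac1{(q;q)_\infty}\sum_{j\ge1}(-1)^{j-1}q^{j(j+1)/2+mj}\,\frac{1-q^{j^2}}{1-q^j}.\label{gS}
\end{align}

These functions satisfy many inequalities. Andrews, Garvan and Liang \cite{AGL} showed that $N_S(m,n)\ge0$. For $m\ge0$ one also has
\begin{align}
N(m,n)&\ge N(m+2,n),\label{k1}\\
N_S(m,n)&\ge N_S(m+1,n),\label{k2}\\
M(m,n)&\ge M(m+1,n)\qquad(n\ge m+2,\ n\ge44),\label{k3}\\
N(m,n)&\ge N(m+1,n)\qquad(n\ge m+3,\ n\ge39).\label{k4}
\end{align}
Here \eqref{k1} is due to Chan and Mao \cite{CM}. Inequality \eqref{k2} was conjectured by Andrews, Dyson and Rhoades \cite{ADR} and proved by Chen, Ji and Zang \cite{CJZ}. Ji and Zang \cite{JZ} proved \eqref{k3}, and Bringmann, Man and Rolen \cite{BMR} proved \eqref{k4}, which settled a conjecture of Stanton.

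Garvan and Jennings-Shaffer \cite{GJ} attached spt-crank-type functions to other Bailey pairs. Two of them, $M_{C1}(m,n)$ and $M_{C5}(m,n)$, have the generating functions
\begin{equation}\label{gC}
\frac1{(q^2;q^2)_\infty}\sum_{j\ge1}(-1)^j\left(\frac{q^{j(kj+1)+2|m|j}}{1-q^{2j}}-\frac{q^{j(j+1)/2+|m|j}}{1-q^j}\right)
\end{equation}
with $k=3$ and $k=1$ respectively. Their nonnegativity was conjectured in \cite{GJ} and proved by Jang and Kim \cite{JK} for fixed $m$ and large $n$. He and Liu \cite{HL} proved it in full by counting lattice points.

Each of these results needed an argument of its own, and it is natural to ask for a general method. By a \emph{rank--crank form} we mean a finite $\mathbb Q$-linear combination $X(m,n)$ of functions
\[
F(m+a,n+b)\quad\text{and}\quad p(n-km+b),
\]
where $F\in\{M,N,N_S,M_\ge,N_\ge\}$, $a,b,k\in\mathbb Z$ and $k\ge0$.

\begin{problem}\label{prob}
Given a rank--crank form $X$ and integers $m_1,k_1,n_1$, decide whether $X(m,n)\ge0$ for all $m\ge m_1$ and $n\ge k_1m+n_1$.
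\end{problem}

The closest earlier work is asymptotic. After Bringmann and Dousse \cite{BD} proved Dyson's asymptotic formula for the crank, Liu and Zhou \cite{LZ} and Zhou \cite{Z} obtained expansions which are uniform in $m$, and deduced eventual unimodality and log-concavity. Mao, Shi and Zhu \cite{MSZ} recently proved log-concavity in the full conjectured range. In one variable, Ballantine et al.\ \cite{BB} treated general linear inequalities for partitions into distinct parts when the main terms do not cancel.

In these applications the main term has a definite sign. For a general form it may have multiple zeros, and for a fixed $m$ the whole expansion may vanish. To solve Problem \ref{prob} one has to show that such degeneracies can always be resolved in finitely many steps. We do this by treating large $m$ and fixed $m$ separately.

For large $m$ we work in a wider setting. Let
\[
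P(q):=\prod_{k\ge1}(1-q^k)^{-\theta(k)},
\]
where $\theta$ is periodic, takes nonnegative integer values, and satisfies $\gcd\{k:\theta(k)>0\}=1$. Let $\Psi(q,y)$ be a finite $\mathbb Q$-linear combination of monomials $q^by^k$, with $b,k\in\mathbb Z$ and $k\ge0$, and of series
\begin{equation}\label{lam}
\sum_{j\ge1}\chi(j)\frac{q^{\alpha_2j^2+\alpha_1j+\alpha_0}\,y^{\lambda j}}{(1-q^{\mu j})^\nu}.
\end{equation}
Here $\lambda,\mu$ are positive integers, $\nu\in\{0,1\}$, and $\chi$ is a rational-valued periodic function of mean zero. The $\alpha_i$ are rational, $\alpha_2>0$, and the exponent of $q$ is an integer whenever $\chi(j)\ne0$.

For $\delta\in\mathbb Q$, keep only the series in $\Psi$ with $\nu=1$ and $\alpha_0=\delta$, and replace each of them by $\sum_j\chi(j)y^{\lambda j}/(\mu j)$. Call the result $\Lambda_\delta(y)$. We say that $\Psi$ is \emph{admissible} if $\Lambda_\delta\ne0$ for at most one $\delta$. We then write $\Lambda=\Lambda_\delta$ for this $\delta$, and we take $\Lambda=0$, $\delta=0$ if there is none.

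The sums in \eqref{gM}--\eqref{gS} and all their shifts are admissible with $y=q^m$ and $\Lambda=0$. So are the sums for Garvan's $k$-ranks \cite{G} and for the rank of overpartitions \cite{Lo}. The series \eqref{gC} become admissible once the parities of $m$ and $n$ are fixed; see Section \ref{sec4}.

Our first result is the following dichotomy.

\begin{thm}\label{T1}
Let $\Psi$ be admissible, and define $X(m,n)$ for $m\ge0$ by
\[
\sum_nX(m,n)q^n=P(q)\Psi(q,q^m).
\]
One can decide whether $\Psi=0$. Suppose that $\Psi\ne0$, and let $y^h$ be the lowest power of $y$ in $\Psi$. Then exactly one of the following holds, and one can decide which.
\begin{enumerate}
\item[(i)] There are computable $\epsilon\in\{1,-1\}$, $m_0$ and $n_0$ such that $\epsilon X(m,n)>0$ for all $m\ge m_0$ and $n\ge hm+n_0$.
\item[(ii)] For every sufficiently large $m$, the numbers $X(m,n)$ with $n\ge m^{3/2}$ include both positive and negative values.
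\end{enumerate}
\end{thm}

The second result deals with a fixed value of $m$.

\begin{thm}\label{T2}
Let $X$ be a rank--crank form and let $m\in\mathbb Z$. One can compute $\epsilon\in\{1,0,-1\}$ and $n_0$ such that $X(m,n)$ has sign $\epsilon$ for all $n\ge n_0$.
\end{thm}

From Theorems \ref{T1} and \ref{T2} we obtain our main theorem.

\begin{thm}\label{T3}
Problem \ref{prob} is decidable. More precisely, there is an algorithm which decides whether the set
\[
\{(m,n):m\ge m_1,\ n\ge k_1m+n_1,\ X(m,n)<0\}
\]
is finite, and lists its elements if it is.
\end{thm}

Thus \eqref{k1}--\eqref{k4}, and all other inequalities of this kind, reduce to finite computations which also find the exceptions. We make no claim about running time. Nonlinear inequalities, and inequalities between residue classes of the rank or crank, are not covered.

Transcendental numbers enter the problem in an essential way. For rational $t$, the form
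\begin{equation}\label{ex}
p(n)-4p(n-m)+4p(n-2m)+t\bigl(p(n)-p(n-1)\bigr)
\end{equation}
satisfies (i) with $\epsilon=1$ if $t>3(\log2)^2/\pi^2=0.146\ldots$, and satisfies (ii) otherwise. The point of our proof is that such thresholds are never attained.

Section \ref{sec2} contains the lemmas that we need. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec3}, and Theorem \ref{T3} in Section \ref{sec4}. Implied constants never depend on $m$ or $n$, and all of those used by the algorithm are computable.

\section{Auxiliary results}\label{sec2}

We first record three classical facts from transcendence theory.

\begin{lem}[Lindemann, Gelfond--Schneider, Baker; see {\cite[Chapters 1--3]{Ba}}]\label{L1}
The number $\pi$ is transcendental, and so is $(\log y_0)/\pi$ for every algebraic $y_0\in(0,1)$. A linear form in logarithms of algebraic numbers, with algebraic coefficients, is either zero or exceeds a computable positive number in absolute value.
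\end{lem}

In particular, the sign of a real linear form of this kind can be computed.

The next lemma is a version of Wright's circle method \cite{W}. Let $\bar\theta$ be the mean value of $\theta$, and let $A:=\pi^2\bar\theta/6$. For a large integer $n'$ put
\begin{equation}\label{par}
\beta:=\sqrt{A/n'},\quad L:=\log(1/\beta),\quad\tau:=\sqrt{\beta/(2A)},\quad z:=\beta(1+\ii\tau\xi).
\end{equation}
For a function $F$ of $\xi$, we write $\langle F\rangle$ for any expression of the form
\[
\frac1{\sqrt{2\pi}}\int_{-L}^{L}F\cdot\bigl(1+O(\beta^{1/3})\bigr)e^{-\xi^2/2}\,d\xi.
\]
Let $\mathcal S$ be the closed sector $|\arg w|\le\pi/4$, including $0$.

\begin{lem}\label{L2}
Let $G(q)$ be holomorphic for $0<|q|<1$, with $|G(q)|\le\beta^{-3}$ on $|q|=e^{-\beta}$. For every fixed $J$, the coefficient of $q^{n'}$ in $P(q)G(q)$ equals
\[
C\bigl(\langle G(e^{-z})\rangle+O(\beta^J)\bigr),
\]
where $C>0$ depends only on $P$ and $n'$.
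\end{lem}

\begin{proof}
Let $g(w):=\sum_k\theta(k)e^{-kw}$. On $\mathcal S$ we have $g(w)=\bar\theta/w+O(\min(1,|w|^{-1}))$. Hence, for small $w\in\mathcal S$,
\[
\log P(e^{-w})=\sum_{r\ge1}\frac{g(rw)}r=\frac Aw+O\Bigl(\log\frac1{|w|}\Bigr).
\]
By Cauchy's estimate, the last error term varies by $O(\beta^{1/2}L^2)$ as $w=z$ runs over $|\xi|\le L$. In this range we also have $A/z+n'z=2A/\beta-\xi^2/2+O(\beta^{1/2}L^3)$. So this part of Cauchy's integral over $|q|=e^{-\beta}$ equals $C\langle G(e^{-z})\rangle$, with $C=\beta\tau P(e^{-\beta})e^{n'\beta}/\sqrt{2\pi}$.

For $|t|\le\pi$ we claim that
\begin{equation}\label{minor}
\log\frac{P(e^{-\beta})}{|P(e^{-\beta-\ii t})|}\ge g(\beta)-\operatorname{Re}g(\beta+\ii t)\gg\min\Bigl(\frac{t^2}{\beta^3},\frac1\beta\Bigr).
\end{equation}
The first inequality holds because $\theta\ge0$. Near $t=0$ the middle expression is $\bar\theta t^2/(\beta(\beta^2+t^2))+O(t^2)$. The other relevant poles $\ii t_0$ of $g$, with $0<|t_0|\le\pi$, are simple, and the residue $\rho$ is the mean of $\theta(k)e^{-\ii kt_0}$. Thus $|\rho|\le\bar\theta$, and $\operatorname{Re}\rho<\bar\theta$ by the gcd condition. Since $\operatorname{Re}\bigl(\rho/(\beta+\ii t')\bigr)\le(|\rho|+\operatorname{Re}\rho)/(2\beta)$ for real $t'$, the claim follows.

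For $|\xi|\ge L$ the right side of \eqref{minor} is $\gg L^2$. So the rest of the circle contributes $O(C\beta^J)$.
\end{proof}

For alternating partial theta series, an expansion of the following type is due to Liu and Zhou \cite[Theorem 2.7]{LZ}.

\begin{lem}\label{L3}
Let $\Psi$ be admissible and let $K\ge2$. There is an explicit function
\[
\Phi_K(z,y)=\frac{e^{-\delta z}}z\Lambda(y)+\sum_{k\ge0}R_{K,k}(y)z^k,\qquad R_{K,k}\in\mathbb Q(y),
\]
such that $z\Phi_K$ is holomorphic near $\{0\}\times[0,1]$ and
\begin{equation}\label{phi}
\Psi(e^{-z},y)=\Phi_K(z,y)+O\bigl(|y|^K|z|^{K/2-1}\bigr)
\end{equation}
for all small nonzero $z\in\mathcal S$ and all $y=e^{-w}$ with $w\in\mathcal S$.
\end{lem}

\begin{proof}
The monomials need no treatment. For a series \eqref{lam}, put
\[
g(t):=\frac{e^{-(\alpha_2t^2+\alpha_1t)z}}{(1-e^{-\mu tz})^\nu}-\frac\nu{\mu tz}.
\]
The subtracted terms, summed over all the series in $\Psi$, give $e^{-\delta z}\Lambda(y)/z$. Since $\chi$ has mean zero, what remains of \eqref{lam} is a linear combination of sums $e^{-\alpha_0z}\sum_jY^jg(j)$, where $Y=\zeta y^\lambda$ and $\zeta\ne1$ is a root of unity. Note that $|1-Y|\gg1$.

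Let $\Delta$ be the forward difference operator. Summing by parts $K$ times, we get
\begin{equation}\label{parts}
\sum_{j\ge1}Y^jg(j)=\sum_{k<K}\Bigl(\frac Y{1-Y}\Bigr)^{k+1}\Delta^kg(1)+\Bigl(\frac Y{1-Y}\Bigr)^K\sum_{j\ge1}Y^j\Delta^Kg(j).
\end{equation}
Each $\Delta^kg(1)$ is holomorphic at $z=0$ and has rational Taylor coefficients. We put the finite sum into $\Phi_K$. The resulting functions of $y$ are defined over $\mathbb Q$ because $\chi$ is rational-valued.

On the union of the disc $|t|\le|z|^{-1/2}$ and the sector $|\arg t|\le\pi/16$, the function $g(t)$ is holomorphic and $O(|z|^{-1/2})$. By Cauchy's estimate,
\[
g^{(K)}(t)\ll|z|^{(K-1)/2}(1+t|z|^{1/2})^{-K}\qquad(t\ge0).
\]
Therefore $\sum_j|\Delta^Kg(j)|\ll|z|^{K/2-1}$, which gives \eqref{phi}.
\end{proof}

For a polynomial $Q$ and a real number $\sigma$, define
\[
Q^\sigma(u):=\frac1{\sqrt{2\pi}}\int_{\mathbb R}Q(u+\ii\sigma\xi)e^{-\xi^2/2}\,d\xi=\sum_{k\ge0}\frac{(-\sigma^2/2)^k}{k!}Q^{(2k)}(u).
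\]
This is the classical backward heat flow. For $Q=u^d$ and $\sigma=1$ it gives the Hermite polynomial $\mathrm{He}_d$, which has $d$ simple real zeros. Hermite limits were used for a different partition problem in \cite{GORZ}.

\begin{lem}\label{L4}
Let $Q$ be monic of degree $d\ge1$, with real algebraic coefficients.
\begin{enumerate}
\item[(a)] As $|\sigma|\to\infty$, we have $\sigma^{-d}Q^\sigma(\sigma t)\to\mathrm{He}_d(t)$ coefficientwise.
\item[(b)] Let $\sigma^2$ be computable and transcendental. Then either $Q^\sigma$ changes sign on $\mathbb R$, or $Q^\sigma(u)\ge c_0(1+|u|)^d$ on $\mathbb R$ for a computable $c_0>0$. One can decide which case holds.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is clear from the definition. The discriminant of $Q^\sigma$ is a polynomial in $\sigma^2$ with algebraic coefficients, and by (a) it is not the zero polynomial. So in (b) all zeros of $Q^\sigma$ are simple, and $Q^\sigma$ either changes sign or is strictly positive. Sufficiently accurate approximations to its coefficients exhibit a sign change in the first case and a value of $c_0$ in the second.
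\end{proof}

The last lemma is needed for fixed $m$. Let
\[
E_1(j):=\frac{j(j+1)}2,\qquad E_2(j):=\frac{j(3j+1)}2,\qquad E_3(j):=\frac{3j(j+1)}2,
\]
and put
\[
T_i:=\sum_{j\ge1}(-1)^jq^{E_i(j)}\quad(1\le i\le3),\qquad T_4:=\sum_{j\ge1}(-1)^j\sum_{0\le k<j}q^{E_1(j)+kj}.
\]
By Lemma \ref{L3} with $y=1$, each $T_i$ has an asymptotic expansion $\widehat T_i\in\mathbb Q[[q-1]]$ as $q=e^{-z}\to1$ with $z\in\mathcal S$.

\begin{lem}\label{L5}
The series $1,\widehat T_1,\widehat T_2,\widehat T_3,\widehat T_4$ are linearly independent over $\mathbb Q[q,q^{-1}]$.
\end{lem}

We shall evaluate these series $\ell$-adically at roots of unity, a device familiar from the theory of quantum invariants; see \cite{Ha}. We also use two consequences of Weil's bounds \cite[Chapters 11 and 12]{IK}. Let $\ell$ be prime and let $j$ run over an arithmetic progression in $[1,\ell-1]$. Then the sums
\begin{equation}\label{weil}
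\sum_je^{2\pi\ii(aj+b\bar j)/\ell}\quad(\ell\nmid b)\qquad\text{and}\qquad\sum_j\Bigl(\frac{f(j)}\ell\Bigr)
\end{equation}
are $O(\sqrt\ell\log\ell)$. Here $j\bar j\equiv1\pmod\ell$, and $f$ is a fixed nonconstant squarefree polynomial.

\begin{proof}
Write $T_i=\sum_j(-1)^jF_j(q)$. Then $F_j=\sum_kc_k(j)(q-1)^k$ with integer-valued polynomials $c_k$. By \eqref{parts} with $Y=-1$,
\[
\widehat T_i=\sum_k\mathcal A(c_k)(q-1)^k,\qquad\mathcal A(c):=\sum_{r\ge0}(-1/2)^{r+1}\Delta^rc(1).
\]
We have $\mathcal A(c)+\mathcal A(c(\cdot+1))=-c(1)$. Hence, for odd $B$,
\[
\sum_{j=1}^B(-1)^jc(j)=\mathcal A(c)+\mathcal A(c(\cdot+B)).
\]

Let $\ell>3$ be prime, take $B=\ell^t$, and let $t\to\infty$. We find that $\sum_{j\le\ell^t}(-1)^jF_j\to2\widehat T_i$ coefficientwise in $\mathbb Z_\ell[[q-1]]$. Evaluation at a primitive $\ell$-th root of unity $\zeta$ is a continuous homomorphism on this ring. The value $F_j(\zeta)$ depends only on $j\bmod\ell$, except when $i=4$ and $\ell\mid j$. In that case $F_j(\zeta)=j$, and these terms contribute $-\ell(\ell^{t-1}+1)/2\to-\ell/2$.

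It follows that $2\widehat T_i(\zeta)=\sum_{n\bmod\ell}w_i(n)\zeta^n$, where
\[
w_i(n)=\sum_{\substack{1\le j\le\ell\\E_i(j)\equiv n}}(-1)^j\quad(i\le3),\qquad
w_4(n)=-\frac\ell2\mathbf 1_{n\equiv0}+\sum_{\substack{1\le j<\ell\\k_n(j)<j}}(-1)^j.
\]
Here $k_n(j)\in[0,\ell)$ is the residue of $n\bar j-(j+1)/2$ modulo $\ell$.

Suppose that $r_0+\sum_{i=1}^4r_i\widehat T_i=0$. We may assume that $r_i=\sum_sr_{i,s}q^s\in\mathbb Z[q]$. Put $w_0(n):=2\cdot\mathbf 1_{n\equiv0}$. Since the cyclotomic polynomial is irreducible,
\[
W(n):=\sum_{i=0}^4\sum_sr_{i,s}w_i(n-s)
\]
does not depend on $n$. We now let $\ell\to\infty$ through primes $\ell\equiv1\pmod6$.

We first show that $r_4=0$. For odd $j$ we have $k_0(j)=\ell-(j+1)/2$, and for even $j$ we have $k_0(j)=(\ell-j-1)/2$. Thus
\[
w_4(0)=-\frac\ell2-\frac\ell6+\frac\ell3+O(1)=-\frac\ell3+O(1).
\]
For fixed $n\ne0$, the first bound in \eqref{weil} shows that the points $(j/\ell,k_n(j)/\ell)$, with $j$ of either parity, become equidistributed in the unit square. Hence $w_4(n)=o(\ell)$. Since $|w_i|\le2$ for $i\le3$, we get $W(s)=-r_{4,s}\ell/3+o(\ell)$ for each fixed $s$. Comparison with $s=-1$ gives $r_4=0$.

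Now $W$ is integer-valued and $\sum_{n\bmod\ell}W(n)=O(1)$. So $W=0$ for large $\ell$. Write $E_i(j)=a_i(j+b_i)^2-\rho_i$, where
\[
(\rho_1,\rho_2,\rho_3)=(1/8,\,1/24,\,3/8).
\]
Then $w_i(n)=0$ if $a_i(n+\rho_i)$ is a quadratic nonresidue modulo $\ell$.

Fix $(i,s)$ with $1\le i\le3$, and put $n=E_i(j)+s$. Consider the polynomials $a_{i'}(n-s'+\rho_{i'})$ in $j$, for all $(i',s')\ne(i,s)$ with $i'\ge1$ and $r_{i',s'}\ne0$. They are squarefree and pairwise coprime, because the $\rho_i$ are distinct modulo $1$. By the second bound in \eqref{weil}, there are $\gg\ell$ positive integers $j\le\ell/7$ for which all of them are nonresidues. We choose such a $j$ for which the terms of $W(n)$ involving $w_0$ also vanish.

The other solution of $E_i(j')\equiv E_i(j)$ is $\ell-1-j$ if $i\ne2$, and $(\ell-1)/3-j$ if $i=2$. It has the same parity as $j$. Hence $0=W(n)=\pm2r_{i,s}$. Thus $r_1=r_2=r_3=0$, and then $r_0=0$.
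\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{sec3}

\noindent\emph{Proof of Theorem \ref{T1}.}
Write $\Psi=\sum_kf_k(q)y^k$ with $f_k\in\mathbb Q(q)$. Let $k$ exceed the $y$-degrees of the monomials in $\Psi$ and lie in a fixed class modulo a suitable integer $D$. Then
\[
f_k=\sum_\alpha q^{\alpha k^2}S_\alpha(q^{1/D},q^{k/D}),
\]
with finitely many distinct $\alpha$ and explicit rational functions $S_\alpha$. If some $S_\alpha$ is nonzero, then for large $k$ the term with the least such $\alpha$ cannot be cancelled. So we can decide whether $\Psi=0$, and find $h$ if it is not. Clearly (i) and (ii) exclude each other. We divide the rest of the proof into five steps.

\medskip\noindent\emph{Step 1: the main term.}
Let $s_0\ge-1$ be the order of $f_h(e^{-z})$ at $z=0$. Given $J\ge1$, choose $K>h$ with $K\ge2(J+s_0+1)$. By \eqref{phi}, we have $\Phi_K=f_h(e^{-z})y^h+O(y^{h+1})$ as $y\to0$. So the order $s$ of $\Phi_K$ in $z$ is at most $s_0$. Put
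\[
H(z,y):=e^{\delta z}z^{-s}y^{-h}\Phi_K(z,y),\qquad R(y):=H(0,y).
\]
Then $H$ is holomorphic near $\{0\}\times[0,1]$, and $R\ne0$. By \eqref{phi}, neither $s$ nor $R$ depends on $K$.

Use the notation \eqref{par} with $n'=n-hm$. Apply Lemma \ref{L2} to $G(q)=q^{-hm}\Psi(q,q^m)$, which is $O(\beta^{-3/2})$ on $|q|=e^{-\beta}$. Since $z^se^{-\delta z}=\beta^s(1+O(\beta^{1/3}))$, we obtain, with a new $C>0$,
\begin{equation}\label{main}
X(m,n)/C=\langle H(z,e^{-mz})\rangle+O(\beta^J),
\end{equation}
uniformly for $m\ge0$ as $n'\to\infty$. Here $|e^{-mz}-e^{-m\beta}|\le m\beta e^{-m\beta}\tau L\ll\beta^{1/3}$. In particular,
\begin{equation}\label{crude}
X(m,n)/C=R(e^{-m\beta})+O(\beta^{1/3}).
\end{equation}

\medskip\noindent\emph{Step 2: the zeros of $R$.}
If $\Lambda=0$, then $R\in\mathbb Q(y)$. Otherwise $R=y^{-h}\Lambda$. In this case $\Lambda'\in\mathbb Q(y)$, and the value of $\Lambda$ at an algebraic point is a linear form in logarithms. By Lemma \ref{L1} we can compute the sign of $\Lambda$ at $1$ and at the zeros of $\Lambda'$. So in both cases we can decide whether $R$ changes sign on $(0,1)$.

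If it does, choose $x_\pm>0$ with $\pm R(e^{-x_\pm})>0$. Then \eqref{crude} with $n'=\lfloor Am^2/x_\pm^2\rfloor$ gives (ii).

From now on, assume that $\epsilon R\ge0$ on $[0,1]$, where $\epsilon=\pm1$. Every zero of $R$ in $(0,1)$ is then multiple. Hence all zeros of $R$ in $[0,1]$ are algebraic and can be found. Let $d_{\max}$ be their largest multiplicity, or $0$ if there are none, and fix
\[
J:=2d_{\max}+s_0-s+1.
\]
By \eqref{crude}, $\epsilon X(m,n)>0$ if $n'$ is large and $e^{-m\beta}$ lies outside fixed small neighborhoods of the zeros. It remains to study $e^{-m\beta}$ near a zero $y_0$, of multiplicity $d$ say.

\medskip\noindent\emph{Step 3: clusters of roots.}
If $y_0=e^{-x_0}>0$, we use the local coordinate $v=-\log y-x_0$. If $y_0=0$, we use $v=y$. The Taylor coefficients of $H$ in $(z,v)$ are real algebraic numbers. Indeed, the only other quantity which could occur in them is $\Lambda(y_0)$, and this is zero.

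By the Weierstrass preparation theorem and the Newton--Puiseux theorem,
\begin{equation}\label{fact}
H=U(z,v)\prod_{i=1}^d(v-\phi_i(z))+O(|z|^J)
\end{equation}
near the origin. Here the $\phi_i$ are the Puiseux roots truncated modulo $z^J$. They are computable polynomials in $z^{1/r}$, for some even $r$, with algebraic coefficients and no constant term. Conjugation of coefficients permutes them. The function $U$ is holomorphic in $(z^{1/r},v)$, has real coefficients, and has $\epsilon U(0,0)>0$. To make \eqref{fact} effective, divide $H$ by the product using Cauchy's integral on a small circle in the $v$-plane, and apply Schwarz's lemma to the remainder. We shrink the neighborhood so that $\epsilon U(0,v)\gg1$ for real $v$ in it.

When $y_0=1$, call a root $\phi$ \emph{small} if $\phi=O(z)$. In the other cases no root is called small. To each remaining root we attach numbers $c$ and $\gamma$:
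\begin{itemize}
\item if $0<y_0<1$, then $c=\gamma=0$;
\item if $y_0\in\{0,1\}$, then $cz^\gamma$ is the leading term of $\phi$.
\end{itemize}
Thus $0<\gamma<1$ when $y_0=1$. When $y_0=0$, setting $v=0$ in \eqref{fact} shows that no root is zero and that the numbers $\gamma$ add up to $s_0-s$. Now write
\[
\phi=\psi+bz^{\gamma+1/2}+\text{higher terms},
\]
where $\psi$ consists of the terms of exponent less than $\gamma+1/2$.

The roots with a given $\psi$ form a \emph{cluster}. Let $d_\psi$ be their number, and let $Q_\psi(u):=\prod(u-b)$, the product being over these roots. We call the cluster \emph{visible} if $\psi$ has real coefficients and, when $y_0\in\{0,1\}$, also $c>0$. For a visible cluster, $Q_\psi$ has real algebraic coefficients.

Let $v$ and $v_0$ be the coordinates of $e^{-mz}$ and $e^{-m\beta}$. For each cluster put
\[
u:=\frac{v_0-\psi(\beta)}{\beta^{\gamma+1/2}},\qquad
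\sigma:=\frac1{\sqrt{2A}}\cdot\begin{cases}x_0,&0<y_0<1,\\c(1-\gamma),&y_0=1,\\-c(\gamma L+\gamma-\log|c|),&y_0=0.\end{cases}
\]
Let $\eta:=1/(8r)$. We claim that each root of the cluster satisfies, for $|\xi|\le L$,
\begin{equation}\label{lin}
v-\phi(z)=\beta^{\gamma+1/2}\bigl(u-b+\ii\sigma\xi+O(\beta^\eta(1+|u|))\bigr).
\end{equation}

To see this, put $x:=m\beta$ and $\rho:=v_0\beta^{-\gamma}$. Then $\rho-c\ll\beta^{2\eta}(1+|u|)$, and Taylor's formula gives
\[
\phi(z)=\psi(\beta)+b\beta^{\gamma+1/2}+\ii c\gamma\beta^\gamma\tau\xi+O(\beta^{\gamma+1/2+\eta}).
\]
If $y_0>0$, then $v-v_0=\ii x\tau\xi$ and $x=\beta^\gamma(x_0+\rho)$, and \eqref{lin} follows. If $y_0=0$, then $x=\gamma L-\log\rho\ge0$ and
\[
v-v_0=\beta^\gamma\bigl(-\ii\rho x\tau\xi+O(\rho x^2\beta L^2)\bigr).
\]
Here $\rho x^2\ll L^2(1+\rho)$. Also $\rho x=c(\gamma L-\log|c|)+O(L|\rho-c|)$, as one sees by treating $|\rho-c|\le|c|/2$ and $|\rho-c|>|c|/2$ separately. This proves \eqref{lin}.

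\medskip\noindent\emph{Step 4: the asymptotic formula near $y_0$.}
In this step $o(1)$ means $O(1/L+1/m)$. Say that $(m,n)$ is \emph{near} a cluster if $|u|\le L^3$. Distinct clusters satisfy
\begin{equation}\label{sep}
|\psi(\beta)-\psi'(\beta)|\gg\beta^{\min(\gamma,\gamma')+1/2-\eta}.
\end{equation}
So for small $\beta$ a pair is near at most one cluster. The number $v_0$ is real, and it is positive when $y_0\in\{0,1\}$. Hence $|u|\gg\beta^{-\eta}$ for a cluster which is not visible, and no pair is near such a cluster.

If $(m,n)$ is not near the cluster of $\phi$, then \eqref{lin} gives
\[
v-\phi(z)=(v_0-\psi(\beta))(1+o(1)),
\]
because $\sigma\xi\ll L^2$. For a small root we have $v-\phi(z)=mz+O(\beta)=v_0(1+o(1))$. Let $d_{\rm sm}$ be the number of small roots, and put
\[
\Pi:=U(0,v_0)\,v_0^{d_{\rm sm}}\prod_\psi(v_0-\psi(\beta))^{d_\psi}.
\]
For visible $\psi$, let $\Pi_\psi$ be the same product with the factor belonging to $\psi$ replaced by $\beta^{(\gamma+1/2)d_\psi}$. These products are real.

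We now insert \eqref{fact} into \eqref{main}. If $(m,n)$ is near no cluster, then
\begin{equation}\label{far}
X(m,n)/C=\Pi\,(1+o(1)).
\end{equation}
If it is near $\psi$, then
\begin{equation}\label{near}
X(m,n)/C=\Pi_\psi\Bigl(Q_\psi^\sigma(u)+o(1)(1+|u|+|\sigma|)^{d_\psi}\Bigr).
\end{equation}
The errors $O(\beta^J)$ have been absorbed. This is legitimate because each small root contributes at least $\beta$ to the product, and each other root at least $\beta^{\gamma+1/2}$. So the product is $\gg\beta^{J-1}$ in absolute value.

\medskip\noindent\emph{Step 5: the decision.}
Call a visible cluster \emph{indefinite} if $y_0=0$, or if $y_0>0$ and $Q_\psi^\sigma$ changes sign. When $y_0>0$, the number $\sigma^2$ equals
\[
\frac3{\bar\theta}\Bigl(\frac{\log y_0}\pi\Bigr)^2\qquad\text{or}\qquad\frac{3c^2(1-\gamma)^2}{\bar\theta\pi^2}.
\]
It is transcendental by Lemma \ref{L1}. So Lemma \ref{L4}(b) decides which clusters are indefinite.

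Suppose first that no zero $y_0$ has an indefinite cluster. By Lemma \ref{L4}(b), every visible cluster has $d_\psi$ even and $Q_\psi^\sigma(u)\gg(1+|u|)^{d_\psi}$. The other clusters either occur in conjugate pairs or have $v_0-\psi(\beta)>0$. Hence \eqref{far} and \eqref{near} show that $\epsilon X(m,n)>0$ once $m$ and $n'$ exceed computable bounds. This is (i).

Suppose next that $\psi$ is indefinite. The polynomial $\sigma^{-d_\psi}Q_\psi^\sigma(\sigma t)$ is fixed if $y_0>0$, and tends to $\mathrm{He}_{d_\psi}(t)$ if $y_0=0$. Choose real $t_\pm$ at which the fixed or limiting polynomial has opposite signs. For each large $m$, the intermediate value theorem gives a real solution $\beta$ of $u=\sigma t_\pm$, with
\[
\beta\asymp m^{-1},\qquad\beta\asymp m^{-1/(1-\gamma)},\qquad\beta\asymp m^{-1}\log m
\]
in the cases $0<y_0<1$, $y_0=1$ and $y_0=0$ respectively.

Rounding $n'=A/\beta^2$ to an integer changes $\beta$ by $O(\beta^3)$ and $u$ by $O(\beta^{3/2}L)$. The resulting pairs are near $\psi$ and satisfy $n\gg m^2/\log^2m$. By \eqref{sep}, at these pairs $\Pi_\psi$ has the sign of
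\[
\epsilon\prod_{\psi'\ne\psi}(\psi(\beta)-\psi'(\beta))^{d_{\psi'}},
\]
and this sign is constant for small $\beta$. So \eqref{near} gives (ii). The proof of Theorem \ref{T1} is complete. \qed

\medskip\noindent\emph{Proof of Theorem \ref{T2}.}
For $k\in\{1,3\}$ and odd $b$, put $\Theta_{k,b}:=\sum_{j\ge1}(-1)^jq^{(kj^2+bj)/2}$. Negative first arguments in $X$ can be removed by symmetry and by the relation $F_\ge(-m,n)=p(n)-F_\ge(m+1,n)$, valid for $F\in\{M,N\}$ and $n\ge1$. In \eqref{gS} we use
\[
\frac{q^{mj}}{1-q^j}=\frac1{1-q^j}-\sum_{0\le k<m}q^{kj}.
\]
Then \eqref{gM}--\eqref{gS} express $(q;q)_\infty\sum_nX(m,n)q^n$ as a combination of $1$, $(q;q)_\infty$, $T_4$ and the $\Theta_{k,b}$, with coefficients in $\mathbb Q[q,q^{-1}]$.

A shift of $j$ and the pentagonal number theorem give
\[
\Theta_{k,b}=-q^{(k+b)/2}(1+\Theta_{k,b+2k}),\qquad1+\Theta_{3,1}+\Theta_{3,-1}=(q;q)_\infty.
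\]
So we can compute Laurent polynomials $r,r_0,\dots,r_4$ such that
\[
\sum_nX(m,n)q^n=r+\frac G{(q;q)_\infty},\qquad G=r_0+\sum_{i=1}^4r_iT_i.
\]

If $r_0=\dots=r_4=0$, then $X(m,n)=0$ for $n>\deg r$. Otherwise the asymptotic expansion of $G$ is nonzero by Lemma \ref{L5}. We compute its coefficients in turn until we reach $G(e^{-z})=cz^s+O(|z|^{s+1})$ with $c\ne0$. By Lemma \ref{L2}, $X(m,n)$ has the sign of $c$ for all $n$ beyond a computable bound. \qed

\section{Proof of Theorem \ref{T3}}\label{sec4}

Let $X$ be a rank--crank form. Choose $m_2\ge0$ so that $m_2+a\ge0$ for all shifts $a$ occurring in $X$. By \eqref{gM}--\eqref{gS}, for $m\ge m_2$ we have
\[
\sum_nX(m,n)q^n=\frac{\Psi(q,q^m)}{(q;q)_\infty},
\]
where $\Psi$ is admissible with $\Lambda=0$. For any single $m$, Theorem \ref{T2} decides whether there are finitely many exceptions, and they can then be found by direct computation. So it suffices to treat all $m$ beyond a computable bound.

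We apply Theorem \ref{T1}. If $\Psi=0$, there are no exceptions with $m\ge m_2$. If (ii) holds, or if (i) holds with $\epsilon=-1$, there are infinitely many exceptions.

In the remaining case, every exception with $m\ge\max(m_0,m_2)$ has $n'=n-hm<n_0$. Choose $B\ge0$ so that all exponents of $q$ in $\Psi$ are at least $-B$. If $m\ge n_0+B$, the terms $f_k(q)q^{km}$ with $k>h$ do not affect such coefficients. Hence $X(m,hm+n')$ is the coefficient of $q^{n'}$ in $f_h(q)/(q;q)_\infty$. It does not depend on $m$, and it vanishes for $n'<-B$.

The exceptions with large $m$ are therefore the points of finitely many computable rays $n=hm+n'$ which satisfy $m\ge m_1$ and $n\ge k_1m+n_1$. We can decide whether this set is finite, and list it if so. This proves Theorem \ref{T3}. \qed

\medskip
We close with the two examples from the introduction. For \eqref{ex} we have $\Psi=(1-2y)^2+t(1-q)$, $y_0=1/2$ and $H=(1-e^{-v})^2+t(1-e^{-z})$. There is one cluster, with $\psi=0$ and $Q_\psi=u^2+t$. Thus $Q_\psi^\sigma=u^2+t-3(\log2)^2/\pi^2$, which gives the stated threshold.

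For \eqref{gC}, fix $a,b\in\{0,1\}$ and write $m=2m^*+a$ and $n=2n^*+b$. Use $1/(1-q^j)=(1+q^j)/(1-q^{2j})$, keep the exponents congruent to $b$ modulo $2$, divide by $q^b$, and replace $q^2$ by $q$. In all four cases we get an admissible $\Psi$ in $y=q^{m^*}$, with $P=1/(q;q)_\infty$, $\delta=-b/2$, $h=1$ and
\[
R(y)=\frac1{2y}\log\frac{(1+y)^2}{1+y^2}.
\]
This function is positive on $[0,1]$. By \eqref{crude}, $M_{C1}(m,n)$ and $M_{C5}(m,n)$ are positive whenever $n-|m|$ exceeds a computable constant. The argument with rays then reduces the theorem of He and Liu to a finite computation as well.

\end{document}
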